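\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\brho}{\bar\rho}
\newcommand{\nr}{\mathrm{nr}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{cor}[Theorem]{Corollary}
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[Theorem]{Question}
\newtheorem{remark}[Theorem]{Remark}

\begin{document}

\title{Elliptic curves with $2$-torsion contained in a torsion field of odd level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
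Brau and Jones parametrized the elliptic curves $E$ over $\Q$ whose $2$-division field is non-abelian and lies in $\Q(E[3])$. We solve the same problem for $\Q(E[n])$, for every $n$ prime to $6$, and for every odd $n$ when the discriminant of $E$ is neither a cube nor $-3$ times a square. The only solutions are the level $10$ family of Jones and McMurdy and an explicit list of curves with $j=0$. In particular, if $j \neq 0$, then $3$ and $5$ are the only odd primes $p$ for which $\Q(E[p])$ can contain a non-abelian $\Q(E[2])$. The proof does not assume a positive answer to Serre's uniformity question.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over $\Q$ with discriminant $\Delta_E$, and put $G_\Q := \Gal(\overline{\Q}/\Q)$. For $n \geq 1$, the division field $\Q(E[n])$ is the field cut out by the representation
\[
\rho_{E,n} \colon G_\Q \longrightarrow \GL_2(\Z/n\Z).
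\]
Division fields of coprime levels often have a non-trivial abelian intersection, because of the Kronecker--Weber theorem. Non-abelian intersections are much rarer, and Brau and Jones \cite[Question 1.1]{BJ} asked for their classification. When one of the two levels is $2$, their question takes the following form.

\begin{question} \label{mainquestion}
For which elliptic curves $E$ over $\Q$ with $[\Q(E[2]):\Q]=6$, and which odd $n$, does one have
\begin{equation} \label{containment}
\Q(E[2]) \subseteq \Q(E[n]) \, ?
\end{equation}
\end{question}

The main theorem of \cite{BJ}, in the corrected form of \cite[Remark 1.9]{JM}, answers this for $n=3$. If $j(E) \neq 0$, then the containment holds exactly when $j(E)$ is a value at some $t \in \Q$ of
\[
j_6(t) := 2^{10}3^3t^3(1-4t^3).
\]
Level $6$ was studied further by Morrow \cite{Mo}. Jones and McMurdy \cite[Theorem 1.7]{JM} determined the maximal non-abelian entanglement groups of genus zero. They found a family satisfying \eqref{containment} with $n=9$, and one with $n=5$, the latter given by
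\[
j_{10}(t) := s^3(s^2+5s+40), \qquad s = 3 + 5\left( \frac{4t^2+2t-1}{(t-1)(t^2+3t+1)} \right)^2 .
\]
Daniels and Morrow \cite{DM} studied the entanglements between prime levels that occur in infinite families. Daniels and Lozano-Robledo \cite{DLR} showed that equality in \eqref{containment} forces $n=3$ when $n$ is a prime power. For containments with $\Q(E[2])$ abelian, see Milner and Shotton \cite[Section 4]{MS}.

These results leave infinitely many modular curves of higher genus untreated. Most of them cover a non-split Cartan curve $X_{\mathrm{ns}}^+(p)$, whose rational points are not known in general. We prove the following theorem.

\begin{Theorem} \label{maintheorem}
Let $E$ be an elliptic curve over $\Q$ with $[\Q(E[2]):\Q]=6$, and let $n$ be an odd positive integer. If $3 \mid n$, assume that $\Delta_E$ is neither a cube nor $-3$ times a square in $\Q$. Then $\Q(E[2]) \subseteq \Q(E[n])$ if and only if one of the following holds.
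\begin{enumerate}
\item[(i)] We have $5 \mid n$, and $j(E) = j_{10}(t)$ for some $t \in \Q \smallsetminus \{1\}$.
\item[(ii)] The curve $E$ is a quadratic twist of $y^2=x^3+d$, where $d>1$ is a cube-free integer such that $d \equiv \pm 1 \pmod 9$, $d \not\equiv 2 \pmod 4$, and every odd prime factor of $d$ divides $n$.
\end{enumerate}
\end{Theorem}

Together with the theorem of Brau and Jones, this settles all prime levels.

\begin{cor}
Let $E$ be an elliptic curve over $\Q$ with $[\Q(E[2]):\Q]=6$ and $j(E) \neq 0$, and let $p$ be an odd prime. Then
\[
\Q(E[2]) \subseteq \Q(E[p]) \; \Longleftrightarrow \;
\begin{matrix}
p=3 \text{ and } j(E) \in j_6(\Q), \text{ or} \\
p=5 \text{ and } j(E) \in j_{10}(\Q).
\end{matrix}
\]
\end{cor}

\begin{remark}
For each prime $p \geq 5$, one of $d = p$, $4p$, $4p^2$ satisfies (ii) with $n=p$. Thus Question \ref{mainquestion} has solutions at every prime level $p \geq 5$, and no such level can be excluded by a local obstruction.
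\end{remark}

\begin{remark}
The families with $n=3$ and $n=9$ show that some hypothesis is needed when $3 \mid n$. Question \ref{mainquestion} remains open when $n>3$ is divisible by $3$ and $\Delta_E$ is a cube or $-3$ times a square.
\end{remark}

The main case of the proof is the one where $n$ is square-free and $\rho_{E,p}$ has image in the normalizer of a Cartan subgroup for each $p \mid n$. We show that $j(E)$ is an integer divisible by $n^4$, and then use a modular unit to show that it is too small to be non-zero. This plan comes from the work of Le Fourn and Lemos \cite{LFL} and of Furio and Lombardo \cite{FL} on the index $3$ subgroup of the normalizer of a non-split Cartan subgroup. That work rests in turn on the formal immersions of Mazur \cite{Maz} (see also Darmon and Merel \cite{DaMe}) and on Runge's method as used by Bilu and Parent \cite{BP}.

Two further ingredients allow us to treat all $n$, prime or not, without a computer search. The first is the existence of rank zero newforms of each principal series type (Lemma \ref{typelemma}). The second is that complex conjugation dictates the order of the modular unit at the relevant cusp, which leads to a bound for $|j(E)|$ smaller than $n^4$. The level $n=7$ needs a separate argument.

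\section{Proofs}

Throughout, $E$ satisfies the hypotheses of Theorem \ref{maintheorem}, and $j = j(E)$. Note that $j \neq 1728$. Put
\[
K := \Q(\sqrt{\Delta_E}) = \Q(\sqrt{j-1728}),
\]
let $\varepsilon$ be the quadratic character of $K$, and let $\chi_2$ be a cubic character of $G_K$ that cuts out $\Q(E[2])$. We write $\brho_m \colon G_\Q \to \PGL_2(\Z/m\Z)$ for the projectivization of $\rho_{E,m}$, and $I_p$ for an inertia group at $p$. Valuations are normalized by $v_p(p)=1$. For $p \geq 5$, a Cartan subgroup of $\PGL_2(\F_p)$ is cyclic of order $p-1$ (split) or $p+1$ (non-split). Its normalizer is dihedral, and two distinct Cartan subgroups meet trivially.

We begin by turning \eqref{containment} into a relation among characters.

\begin{lemma} \label{relationlemma}
Suppose that \eqref{containment} holds. Then there is a non-empty set $\Sigma$ of primes $p \geq 5$ dividing $n$, and for each $p \in \Sigma$ a non-trivial character $\chi_p$ of $G_K$ of $3$-power order, factoring through $\brho_p$, such that
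\begin{equation} \label{relation}
\chi_2 \prod_{p \in \Sigma} \chi_p = 1.
\end{equation}
Each $p \in \Sigma$ is of one of two kinds:
\begin{enumerate}
\item[(a)] $\brho_p(G_\Q)$ normalizes a Cartan subgroup $C_p$, and $\brho_p^{-1}(C_p) = G_K$;
\item[(b)] $\brho_p(G_\Q) \simeq S_4$, and $K$ is the quadratic subfield of $\Q(\zeta_p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The field $\Q(E[2])$ lies in the compositum of the fields $F_p = \Q(E[p^{v_p(n)}])$. This remains true if we replace one $F_p$ by $F_p^M$, where $M$ is a normal subgroup of $\Gal(F_p/\Q)$ with no $G_\Q$-chief factor isomorphic to $\F_3(\varepsilon)$. Indeed, the Galois group of the old compositum over the new one embeds equivariantly in $M$. Its image in $\Gal(\Q(E[2])/\Q) \simeq S_3$ is normal and cannot contain $A_3 \simeq \F_3(\varepsilon)$, so it is trivial.

If $3 \mid n$, then $\Delta_E$ is not a cube. Hence $\rho_{E,3}(G_\Q)$ has order divisible by $3$, and it either equals $\GL_2(\F_3)$ or lies in a Borel subgroup. In both cases, $G_\Q$ acts through $\Gal(\Q(\zeta_3)/\Q)$ on its chief factors of order $3$ and on the one-dimensional constituents of $M_2(\F_3)$. As $K \neq \Q(\zeta_3)$, we may replace $F_3$ by $\Q$.

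For $p \geq 5$, we first replace $F_p$ by the field cut out by $\brho_p$, and then apply Dickson's classification. The groups $\PSL_2(\F_p)$, $A_4$ and $A_5$ do not occur as $\brho_p(G_\Q)$, since the determinant is surjective. Unless (a) or (b) holds, we may replace $F_p$ by $\Q$. In case (a) we take $M$ to be the prime-to-$3$ part of $\brho_p(G_K)$, and in case (b) the Klein four-group. Each remaining $F_p$ is now cyclic of $3$-power degree over $K$. Extending $\chi_2^{-1}$ to a character of $\prod_p \Gal(F_p/K)$ gives \eqref{relation}.
\end{proof}

We next study the primes of $\Sigma$ locally. For $p \geq 5$ with $v_p(j) \geq 0$, put $e_p=3$ if $3 \nmid v_p(\Delta_E)$, and $e_p=4$ if $v_p(\Delta_E)$ is odd. In all other cases put $e_p = 1$. A quadratic twist of $E$ becomes semistable over the extension of $\Q_p^{\nr}$ of degree $e_p$. If $e_p=3$, then either $j=0$ or $v_p(j)$ is positive and prime to $3$. We will use the family
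\[
E_a : \; y^2+axy+y=x^3, \qquad j(E_a) = \frac{a^3(a^3-24)^3}{a^3-27},
\]
which for $p \geq 5$ is a universal deformation of $E_0$ modulo $p$. The following lemma is in the spirit of \cite[Section 1]{Se} and \cite[Section 3]{FL}.

\begin{lemma} \label{locallemma}
Let $p \geq 5$ and $e=e_p$. Suppose that $\brho_p(I_p)$ has order prime to $p$, and let $g$ be a generator of this cyclic group.
\begin{enumerate}
\item There is a Cartan subgroup $D$, non-split exactly when $E$ is potentially supersingular at $p$, such that $g^e$ generates $D^e$. If $D$ is split and $e=4$, then $g^2$ generates $D^2$.
\item If $e=3$, then $v_p(j) \geq 4$. If $p=5$ and $v_5(j)=4$, then $g$ has order prime to $3$.
\end{enumerate}
\end{lemma}

\begin{proof}
After twisting, $E$ is semistable over the extension $F/\Q_p^{\nr}$ of degree $e$.

Suppose the reduction over $F$ is ordinary or multiplicative. Then $I_p$ stabilizes a line in $E[p]$, and $\Gal(\overline F/F)$ acts trivially on the quotient. So a generator of $\rho_{E,p}(I_p)$ has eigenvalues $\alpha,\beta \in \F_p^\times$, where $\beta^e=1$ and $\alpha\beta$ generates $\F_p^\times$. This gives (1). If $e=3$, write $j=j(E_a)$ with $a \in F$ and $v_p(a)=v_p(j)/3$. Since $E_0$ is the canonical lift, the Serre--Tate parameter $q(a)$ of $E_a$ satisfies $v_p(q(a)-1)=v_p(a)$. The field $F(E_a[p])=F(\zeta_p,q(a)^{1/p})$ is tamely ramified, which excludes $v_p(a) \in \{1/3,2/3\}$. Hence $v_p(j) \geq 4$.

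Suppose the reduction is supersingular, and let $\eta \in \frac1e\Z$ be the valuation of a lift of the Hasse invariant. If $\eta<1$, then $\eta \leq 3/4 < p/(p+1)$, and the formal group has $p$-torsion points of valuation $\eta/(p^2-p)$. This contradicts tameness. So $\eta \geq 1$, which for $e=3$ means that $v_p(j) \geq 3$, and hence $v_p(j) \geq 4$. All non-zero $p$-torsion points now have valuation $1/(p^2-1)$, and inertia acts on $E[p]$ as it does on their leading terms \cite[1.9, 1.10]{Se}. Thus $\Gal(\overline F/F)$ acts through the full group of $e$-th powers in $\F_{p^2}^\times$, which gives (1).

Finally, let $p=5$ and $v_5(j)=4$. The minimal model of our twist over $\Q_5$ has $v_5(\Delta_E)=8$. On this model, the parameter $x/y$ of a point of order $5$ has valuation $\frac1{24}-\frac8{12}=-\frac58$. So $g^8=1$.
\end{proof}

\begin{proposition} \label{dichotomy}
In Lemma \ref{relationlemma}, one of the following holds.
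\begin{enumerate}
\item[(A)] Every $p \in \Sigma$ is of kind \textup{(a)}, has $e_p=3$, and $\chi_p$ comes from a cubic character of $C_p$. If $j \neq 0$, then either $p=7$ and $C_p$ is split, or $p \equiv 2 \pmod 3$ and $C_p$ is non-split.
\item[(B)] We have $\Sigma=\{5\}$, and $5$ is of kind \textup{(b)}.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $p \in \Sigma$, and use the notation of Lemma \ref{locallemma}. If $e=3$, then $j \equiv 0 \pmod p$, so
\begin{equation} \label{Katp}
K \otimes \Q_p \simeq \Q(\sqrt{-3}) \otimes \Q_p .
\end{equation}
If $p$ is of kind (b), then $K$ is ramified at $p$. So $e \neq 3$, and $g$ is an odd permutation. Then $g^4=1$, so $D^4=1$ and $p=5$.

Let $p$ be of kind (a). For every prime $p' \neq 3,p$, the $3$-part of $|\brho_{p'}(I_p)|$ divides $e$. By \eqref{relation}, $\chi_p^e$ is therefore trivial on $I_p \cap G_K$. If $e \neq 3$, then $\langle g^2 \rangle \subseteq C_p$ contains a non-trivial subgroup of $D$ of $2$-power index. Then $D=C_p$, and $\chi_p$ is trivial on the Sylow $3$-subgroup of $C_p$, a contradiction.

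So $e=3$. By \eqref{Katp} we have $g \in C_p$, and again $D=C_p$. If $9$ divides $|C_p|$, then $g$ generates $C_p$, because $g^3$ generates $C_p^3$. In every case, then, $\chi_p$ comes from a cubic character of $C_p$. The group $C_p=D$ is split exactly when $p \equiv 1 \pmod 3$. If $j \neq 0$, then $E$ has no complex multiplication, because each non-zero rational CM $j$-invariant is a cube up to powers of $2$ and $3$. For non-CM curves over $\Q$, the image of $\rho_{E,p}$ does not normalize a split Cartan subgroup when $p \geq 11$ \cite{BPR, BDMTV}. So the split case forces $p=7$.

It remains to see that the two kinds cannot both occur. A prime of kind (b) gives $K=\Q(\sqrt5)$, so $j \neq 0$. A non-split $C_p$ does not contain complex conjugation, and so makes $K$ imaginary. The prime $7$ is excluded by \eqref{Katp}.
\end{proof}

The substance of Theorem \ref{maintheorem} lies in the next proposition, whose proof occupies the rest of the paper.

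\begin{proposition} \label{keyprop}
In case \textup{(A)} one has $j=0$.
\end{proposition}

\noindent \emph{Proof of Theorem \ref{maintheorem}.}
First let $j \neq 0$. By Propositions \ref{dichotomy} and \ref{keyprop}, the containment \eqref{containment} implies (B). Then $5 \mid n$, and $\rho_{E,10}(G_\Q)$ lies in the fibered product over $S_3$ of $\GL_2(\F_2)$ with the preimage of $S_4$ in $\GL_2(\F_5)$. This is the group $G_{10}$ of \cite[Theorem 1.7]{JM}, whose modular curve is the $t$-line with $j$-map $j_{10}$. Since $j_{10}(\infty)=1728$, we obtain (i). Conversely, if $j=j_{10}(t)$, then $\rho_{E,10}(G_\Q)$ lies in a conjugate of $G_{10}$, so $\Q(E[2]) \subseteq \Q(E[5])$.

Now let $j=0$, so that $K=\Q(\zeta_3)$ and $3 \nmid n$. Then $E$ is a quadratic twist of $y^2=x^3+d$ with $d>1$ cube-free, and $\Q(E[2])=K(d^{1/3})$. For $p \geq 5$ we have $K \subseteq \Q(E[p])$, and in Lemma \ref{relationlemma} we may take $C_p=(\Z[\zeta_3]/p)^\times/\F_p^\times$. Its cubic characters are the residue symbol $(\cdot/p)_3$ and its inverse. The Frobenius at a primary prime $\pi \nmid 6dp$ of $K$ acts as $\pm (4d/\pi)_6^{-1}\pi$ \cite[Chapter 18, \S3]{IR}. By cubic reciprocity, its symbol is
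\[
\left(\frac{p}{\pi}\right)_3 \left(\frac{4d}{\pi}\right)_6^{-(p^2-1)/3} = \left(\frac{p\,(4d)^{k(p)}}{\pi}\right)_3, \qquad k(m) := \frac{m^2-1}{3} \bmod 3 .
\]
Here $k$ is a homomorphism $(\Z/9\Z)^\times \to \Z/3\Z$ with kernel $\{\pm1\}$, and $k(4)=2$. By Proposition \ref{dichotomy} and Kummer theory, \eqref{containment} holds if and only if $d \equiv m(4d)^{k(m)}$ modulo cubes, for some $m$ whose prime factors divide $n$. For $k(m)=0$ this says $d \equiv m$. For $k(m)=1$ it is impossible, and for $k(m)=2$ it says $d \equiv 4m^2$. These are exactly the integers $d$ in (ii). \hfill $\Box$

\medskip

We turn to Proposition \ref{keyprop}. Assume from now on that (A) holds and that $j \neq 0$. Replace $n$ by $\prod_{p \in \Sigma} p$, and put
\[
N:=2n, \qquad G:=\PGL_2(\Z/N\Z), \qquad C_2:=A_3, \qquad C:=\prod_{p \mid N} C_p .
\]
View $\chi:=\prod_{p \mid N}\chi_p$ as a cubic character of $C$, and let $H:=\brho_N(G_\Q) \cdot \ker\chi$. By \eqref{relation}, $H \cap C=\ker\chi$. This subgroup has index $2$ in $H$. An element of $H \smallsetminus C$ has each of its components outside $C_p$, and it acts on $C$ by inversion.

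Let $X$ be the quotient of $X(N)$ by the scalar matrices. It is a geometrically disconnected curve over $\Q$, on which $G$ acts by automorphisms defined over $\Q$. The curve $E$, with its chosen basis of $E[N]$, gives a point $Q \in X(\overline\Q)$ with trivial stabilizer. The image $P$ of $Q$ in $X_H:=H\backslash X$ is rational.

For $n \in \{5,7\}$, the group $H \cap (S_3 \times \PSL_2(\F_n))$ has index $2$ in $H$ and is the graph of an embedding of $S_3$ in $\PSL_2(\F_n)$. Counting fixed points on cosets gives the following data, where $\nu_2$ and $\nu_3$ count elliptic points.
\[
\begin{array}{|c|c||c|c|c|c|c|} \hline
n & \text{curve} & \text{index} & \nu_2 & \nu_3 & \text{cusps} & \text{genus} \\ \hline\hline
5 & X_H & 60 & 4 & 3 & 6 & 1 \\ \hline
7 & X_H & 168 & 8 & 3 & 12 & 6 \\ \hline
7 & X_{HC} & 56 & 8 & 2 & 4 & 1 \\ \hline
\end{array}
\]

We need some notation for the $G$-module $\Omega:=H^0(X_\C,\Omega^1)$. Put
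\[
u:=\begin{pmatrix}1&1\\0&1\end{pmatrix}, \qquad S:=\begin{pmatrix}0&-1\\1&0\end{pmatrix}, \qquad R:=Su .
\]
Let $U=\langle u\rangle$, let $T$ be the diagonal subgroup of $G$, and let $B=TU$. At the cusp $\infty$, whose stabilizer is $U$, write
\[
\omega=\sum_{m \geq 1}a_m(\omega)t^m\,\frac{dt}{t}, \qquad t=e^{2\pi i\tau/N}.
\]
Let $\psi$ be the faithful character of $U$ for which $a_1(u\omega)=\psi(u)a_1(\omega)$. Its idempotent $e_\psi \in \C[U]$ satisfies $a_1(e_\psi\omega)=a_1(\omega)$.

We have $T\backslash X \simeq X_0(N^2)$ over $\Q$, with $t$ corresponding to the usual parameter at infinity. So $\Omega^T=S_2(\Gamma_0(N^2))$. For a newform $f$ of level dividing $N^2$, let $A_f$ be its abelian variety, and let $\Omega_f$ be the $G$-span of the forms $f(d\tau)$ in $\Omega^T$. Let $\Omega^0$ be the sum of those $\Omega_f$ for which $A_f(\Q)$ is finite. By Kolyvagin and Logachev \cite{KL}, $A_f(\Q)$ is finite whenever $L(f,1) \neq 0$. We will also use the fact that $J_0(98)(\Q)$ and $J_0(100)(\Q)$ are finite \cite[Theorem 3.1]{DEHMZ}.

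Call an irreducible complex representation $V$ of $G$ \emph{principal} if it has both a non-zero $U$-fixed vector and a $\psi$-eigenvector. Equivalently, $V=\bigotimes_{p \mid N}V_p$, where $V_p$ is the constituent of dimension $>1$ in the representation induced from a character $(\mu_p,\mu_p^{-1})$ of the Borel subgroup. Such a $V$ has a real character, its $\psi$-eigenspace is a line, and $V^T \neq 0$.

\begin{lemma} \label{typelemma}
If $n \neq 5,7$, then every principal representation $V$ occurs in $\Omega^0$.
\end{lemma}

\begin{proof}
Suppose first that all $\mu_p$ are trivial. Since $X_0(N)$ has positive genus, Abel's theorem shows that integration from $0$ to $i\infty$ is non-zero on $S_2(\Gamma_0(N))$. So there is a newform $f$ of level dividing $N$ with $L(f,1) \neq 0$. As an element of $\Omega$, it is fixed by a conjugate of $B$, and $e_\psi f \neq 0$. The only constituent of $\operatorname{Ind}_B^G 1$ with a $\psi$-eigenvector is $V$, so $V$ occurs in $\Omega_f$.

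Now let $\mu_\ell \neq 1$ for some $\ell \mid n$, and suppose that $V$ does not occur in $\Omega^0$. We first deduce a linear relation in $V$. Let $\gamma$ be the path from $0$ to $\infty$ on $X$. By Manin \cite{Man}, the map $g \mapsto g\gamma$ induces an isomorphism
\[
\C[G]\big/\bigl(\C[G](1+S)+\C[G](1+R+R^2)\bigr) \simeq H_1(X(\C),\text{cusps};\C).
\]
Let $z \in \mathbb{R}[G]$ be the product of the central idempotent of $V$ with the averaging idempotent of $T$. Since $V^B=0$, the chain $z\gamma$ has no boundary. The space $z\Omega \subseteq \Omega^T$ is stable under the Hecke operators prime to $N$. By our assumption it is therefore spanned by combinations of forms $f(d\tau)$ with $L(f,1)=0$. So the real cycle $z\gamma$ pairs to zero with $\Omega$, and $z\gamma=0$. Applying $g \mapsto g^{-1}$, which fixes $z$, we obtain
\[
V^T=zV \subseteq V^S+V^R .
\]
As $S$ has both eigenvalues $\pm 1$ on $V_2$, there is a non-zero $v \in V^T$ with $Sv=-v$. Writing $v=b'+2b$ with $b' \in V^S$ and $b \in V^R$, we find that
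\begin{equation} \label{brelation}
b \neq 0, \qquad ub=Sb, \qquad v=b-ub \ \text{ is fixed by } T .
\end{equation}

We show that \eqref{brelation} is impossible by reducing modulo $\ell$. Identify $\C$ with $\overline\Q_\ell$, so that $\mu_\ell^{\pm1}$ reduces to $x \mapsto x^a$ with $1 \leq a \leq (\ell-1)/2$. If $n=\ell$, then $\ell \geq 11$ and $\mu_\ell^3$ is a Galois conjugate of $\mu_\ell$. In that case we choose the identification so that $a \geq 3$. By \cite[Proposition 1.1]{Di}, the composition factors of $V_\ell$ modulo $\ell$ are among
\[
W=\Sym^{2a}\otimes\det{}^{-a} \qquad\text{and}\qquad \Sym^{\ell-1-2a}\otimes\det{}^{a}.
\]
The second has no vector fixed by the diagonal subgroup.

Choose a stable lattice $L_p$ in each $V_p$. For odd $p \neq \ell$, we may assume that its reduction has no $\SL_2(\F_p)$-fixed vector. Indeed, the augmentation ideal $I$ of this perfect group satisfies $I^2=I$, so it suffices to replace $L_p$ by $\{x: Ix \subseteq L_p\}$. Let $V'$ be the reduction of $\bigotimes_{p \neq \ell}L_p$ over $\overline\F_\ell$, and let $T'$ be the prime-to-$\ell$ component of $T$.

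Scaling $b$, reducing it, and passing to a subquotient, we obtain a solution of \eqref{brelation} in the tensor product of $V'$ with one of the two composition factors. Here $v \neq 0$: otherwise $b$ would be fixed by $\SL_2(\Z)$, whereas $V'$ has no $C_2$-fixed vector. So the factor is $W$. View $W$ as the forms of degree $2a$ in $x,y$, where $u$ sends $(x,y)$ to $(x+y,y)$ and $S$ interchanges $x$ and $y$ up to sign. Then
\[
v=x^ay^av', \qquad b=\sum_{i=-a}^a x^{a-i}y^{a+i}b_i \qquad (v',b_i \in V'),
\]
where $v' \neq 0$ is fixed by $T'$. From $v=b-Sb$ we get $Sv'=\pm v'$, and $b_i=\pm Sb_{-i}$ for $i \neq 0$.

Let $k$ be least with $b_k \neq 0$. If $k \leq -2$, then comparing coefficients in $v=b-ub$ gives $(1-u)b_k=0$ and $(1-u)b_{k+1}=(a-k)b_k$. This is impossible, since $u$ is semisimple on $V'$ and $0<a-k<\ell$. So $b_i=0$ for $|i| \geq 2$, and
\[
(1-u)b_{-1}=0, \qquad (1-u)b_0=v'+(a+1)b_{-1}, \qquad (1-u)b_1=a\,ub_0+\tbinom{a+1}{2}b_{-1}.
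\]
Thus $-(a+1)b_{-1}$ is the $u$-fixed component of $v'$. It follows that $b_{-1}$, and hence $b_1$, is fixed by $T'$. On the eigenspace where $u=\zeta \neq 1$, the components of $v'$ and $b_1$ satisfy
\[
a\,v'_\zeta=(\zeta-2+\zeta^{-1})\,b_{1,\zeta}.
\]
The group $T'$ carries this eigenspace to those of all $\zeta^m$ with $m$ prime to $N/\ell$. So $v'_\zeta \neq 0$ implies $\zeta^m=\zeta^{\pm1}$ for all such $m$, which forces $\zeta=-1$. Therefore $v'$ is fixed by $u^2$ and by $Su^2S^{-1}$, and hence by $\SL_2(\F_p)$ for every $p \mid n/\ell$. This is a contradiction unless $n=\ell$.

If $n=\ell$, then $a \geq 3$. The form $ub=b-v$ has degree $2a$ and is divisible by $(xy(x+y))^{a-1}$. So $a=3$ and $b=x^2y^2(x-y)^2b_{-1}$. Now $ub=Sb$ gives $Sb_{-1}=ub_{-1}=b_{-1}$. This is again impossible, since $V'$ has no $C_2$-fixed vector.
\end{proof}

The next lemma is our formal immersion statement.

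\begin{lemma} \label{immersionlemma}
Let $n \neq 7$, let $q$ be a prime not dividing $|G|$, and identify $\C$ with $\overline\Q_q$. Then there is an $H$-invariant $\omega \in \Omega^0$ such that all $a_m(\omega)$ are $q$-integral and $a_1(\omega)$ is a unit.
\end{lemma}

\begin{proof}
Let $n=5$. Since $X(2)$ has genus zero, the component at $5$ of each constituent of $\Omega$ has dimension $>1$. So $\Omega^T$ generates $\Omega$, and $\Omega=\Omega^0$ because $J_0(100)(\Q)$ is finite. The curve $X_H$ has genus one and good reduction at $q$, and $t$ is a local parameter on it since $H \cap U=1$. We take $\omega$ to be a nowhere vanishing differential on its smooth model.

Now let $n \neq 5,7$. We first show that the $\psi$-eigenspace of $\Omega_f$ is spanned by $e_\psi f$. Let $\omega$ lie in this eigenspace, with $a_1(\omega)=0$. For $d \in T$, the form $d\omega$ is an eigenvector for a faithful character of $U$, which equals $\psi$ only if $d=1$. So $a_m(d\omega)=0$ if $m=1$ or $\gcd(m,N)>1$. For $\gcd(m,N)=1$, the formula for the $m$-th Hecke operator \cite[1.11]{Ka} gives
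\[
a_m(d\omega)=a_m(f)\,a_1(d'\omega)=0
\]
for some $d' \in T$. As $T$ is transitive on the components of $X$, we get $\omega=0$, as required.

By Lemma \ref{typelemma}, each principal $V$ is therefore generated by a form $\omega_V=e_\psi f \in \Omega^0$ with $a_1(\omega_V)=1$. By the $q$-expansion principle \cite[1.6]{Ka}, all $G$-translates of $\omega_V$ have $q$-integral coefficients. Moreover, $a_1(y\omega_V)=\tr(ye_\psi \mid V)$ for all $y \in \C[G]$. For a conjugate $U'$ of $U$, to be chosen below, put
\[
y:=\sum_{h \in H}\sum_{u' \in U'}hu', \qquad \omega:=\sum_{V \text{ principal}}(\dim V)\,y\,\omega_V .
\]
This form is $H$-invariant and $q$-integral. The element $ye_\psi$ kills every irreducible representation that is not principal, so
\begin{equation} \label{a1formula}
a_1(\omega)=\tr\bigl(ye_\psi \mid \C[G]\bigr)=\frac{|G|}{N}\sum_{hu' \in U}\psi(hu').
\end{equation}

We choose $U'$ so that this sum has at most two terms. For $x \in \Z/N\Z$, let
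\[
\nu_x:=u^x\begin{pmatrix}0&0\\1&0\end{pmatrix}u^{-x}=\begin{pmatrix}x&-x^2\\1&-x\end{pmatrix}.
\]
We take $U'$ to be the stabilizer of some $\nu_{x_0}$ under conjugation. The terms of \eqref{a1formula} then correspond to the $h \in H$ with $h\nu_{x_0}h^{-1}=\nu_x$ for some $x$, and such an $h$ contributes $\psi(u)^{x-x_0}$.

For $p \mid n$, let $\delta_p$ be a trace zero matrix representing the involution in $C_p$. The function $\nu \mapsto \tr(\delta_p\nu)$ is invariant under $C_p$ and changes sign under the rest of its normalizer. The polynomial $\varphi_p(x):=\tr(\delta_p\nu_x)$ over $\F_p$ has degree $1$ or $2$. Fix $\ell \mid n$ with $C_\ell$ non-split. For $p \mid n/\ell$, choose $x_0$ modulo $p$ so that $\varphi_p$ takes the value $\varphi_p(x_0)$ only once. The polynomial $\varphi_\ell$ is an irreducible quadratic, so its value set is $\{c+c's^2 : s \in \F_\ell\}$ with $cc' \neq 0$. The elements of this set sum to $c(\ell+1)/2 \neq 0$, so it is not stable under negation. Choose $x_0$ modulo $\ell$ so that $-\varphi_\ell(x_0)$ is not a value. Choose $x_0$ modulo $2$ arbitrarily.

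Suppose now that $h\nu_{x_0}h^{-1}=\nu_x$. The choice at $\ell$ forces $h \in C$. Since $C_p$ has order prime to $p$, the component $h_p$ is determined by $x$ modulo $p$. So $h_p=1$ for $p \mid n/\ell$, there are at most two possibilities for $h_\ell$, and $\chi(h)=1$ determines $h_2$. Hence the sum in \eqref{a1formula} is $1$ or $1+\zeta$, where $\zeta^N=1$ and $\ell$ divides the order of $\zeta$. In both cases it divides $N$, so $a_1(\omega)$ is a unit.
\end{proof}

\begin{lemma} \label{integrallemma}
If $n \neq 7$, then $j \in \Z$.
\end{lemma}

\begin{proof}
Suppose that $v_q(j)<0$, so that $E$ is a twist over $\Q_q$ of a Tate curve with parameter $q_E$. By (A), $q \nmid n$. If $C_\ell$ is non-split, then a Frobenius at $q$, whose eigenvalues on $E[\ell]$ have ratio $q$, can normalize $C_\ell$ only if $q \equiv \pm1 \pmod\ell$. So $q \geq 2\ell-1 \geq 9$ for each such $\ell \mid n$, and thus $q \nmid |G|$.

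Choose the basis of $E[N]$ so that $Q$ is the point with $t=t_0:=q_E^{1/N}$ in the residue disc of $\infty$. This only conjugates $C$ and $H$. The group $\brho_N(I_q)$ is generated by $u^{v_q(q_E)} \in H$. The odd components of this element are trivial, because the normalizer of $C_p$ has order prime to $p$. So it lies in $C$, and its component at $2$ is trivial too. Hence $v_q(t_0) \geq 1$.

Let $\omega$ be as in Lemma \ref{immersionlemma}. It is a linear combination of pullbacks of invariant differentials by maps $\phi \colon X \to A_f$, where $A_f(\Q)$ is finite. These maps are defined over $\Q$ and, by the Manin--Drinfeld theorem, send cusps to torsion points. As $\omega$ is $H$-invariant, we may replace each $\phi$ by $\sum_{h \in H}\phi \circ h$, which factors through $X_H$. Then $\phi(Q)$ is rational, so $\phi(Q)-\phi(\infty)$ is torsion. Taking $q$-adic logarithms gives
\[
0=\int_\infty^Q\omega=\sum_{m \geq 1}\frac{a_m(\omega)}{m}\,t_0^m .
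\]
But the first term has strictly smaller valuation than all the others.
\end{proof}

\noindent \emph{Proof of Proposition \ref{keyprop} for $n \neq 7$.}
By Lemmas \ref{locallemma} and \ref{integrallemma}, $j$ is a non-zero multiple of $n^4$. If $n=5$, then $\chi_5=\chi_2^{-1}$ is ramified at $5$, since $e_5=3$. In that case Lemma \ref{locallemma} gives $5^5 \mid j$. The field $K$ is imaginary, so $j<1728$, and therefore $j<0$. Write
\[
E(\C) \simeq \C/\Lambda, \qquad \Lambda=\Z+\Z\tau, \qquad \tau=\tfrac12+iy, \qquad y>\tfrac{\sqrt3}2.
\]
The usual expansions give $0<E_4(\tau)<1$ and $|\Delta(\tau)|>e^{-2\pi y}$, so that $|j|<e^{2\pi y}$. Hence
\begin{equation} \label{ylower}
y>\frac2\pi\log n>1.5 \quad (n \geq 11), \qquad\qquad y>1.28 \quad (n=5).
\end{equation}

We now construct the modular unit. Consider the cyclic subgroups $L \subseteq E[N]$ of order $N$. If $7 \mid n$, put $w(L)=0$ when the $7$-part of $L$ is fixed by $C_7$. The remaining $L$ form a single free $C$-orbit, which splits into three orbits under $\ker\chi$. The elements of $H \smallsetminus C$ preserve one of these and interchange the other two. Put $w=2$ on the first and $w=-1$ on the other two. Then $w$ is $G_\Q$-invariant, and
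\begin{equation} \label{fibresum}
\text{$w(L)$ sums to zero as the $p$-part of $L$ varies, for each $p \mid N$.}
\end{equation}
Complex conjugation lies in $H \smallsetminus C$, so it can fix $L$ only if $w(L)=2$. It fixes $\langle 1/N\rangle$, and so
\begin{equation} \label{realline}
w(\langle 1/N\rangle)=2 .
\end{equation}

Let $\Lambda_L \subseteq \frac1N\Lambda$ be the lattice corresponding to $L$. The number $\kappa:=\prod_L\Delta(\Lambda_L)^{w(L)}$ is rational. By \eqref{fibresum}, for each $p \mid N$ it is a product of powers of ratios $\Delta(\Lambda_L)/\Delta(\Lambda')$ with $[\Lambda_L:\Lambda']=p$. As $j$ is integral, these ratios are units away from $p$ \cite[Chapter 12]{La}. Since $N$ has at least two prime factors, $\kappa=\pm1$.

The lattices $N\Lambda_L$ all have covolume $Ny$. Put
\[
\theta(x):=\sum_Lw(L)\sum_{\lambda \in N\Lambda_L}e^{-\pi x|\lambda|^2/(Ny)}=\sum_{\lambda \in \Lambda}c(\lambda)\,e^{-\pi x|\lambda|^2/(Ny)} .
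\]
By \eqref{fibresum}, $c(\lambda)=w(\langle\lambda/N\rangle)$ if $\lambda/N$ has order $N$ in $\C/\Lambda$, and $c(\lambda)=0$ otherwise. Kronecker's first limit formula \cite[Chapter 20]{La} shows that $\int_0^\infty\theta(x)\,dx$ is a constant multiple of $\log|\kappa|=0$. Poisson summation gives $\theta(1/x)=x\theta(x)$. Therefore
\[
\sum_{\lambda \neq 0}c(\lambda)\,\Phi\!\left(\frac{\pi|\lambda|^2}{Ny}\right)=0, \qquad \text{where} \quad \Phi(z):=\int_1^\infty e^{-zx}\left(1+\frac1x\right)dx .
\]
By \eqref{realline}, $c(\pm1)=2$ and $c \geq 0$ on $\Z$. Also $c=0$ on $2\Lambda$, and $c \geq -1$ everywhere. For $z \leq 1/4$ we have
\[
\Phi(z) \geq \frac1z-1+\int_{1/4}^\infty e^{-x}\frac{dx}x>\frac1z,
\]
and $\pi/(Ny)<1/4$ by \eqref{ylower}. It follows that
\begin{equation} \label{mainineq}
\frac{2Ny}{\pi} \leq \sum_{a \geq 1}\ \sum_{\substack{b \in \Z \\ a\tau+b \notin 2\Lambda}}\Phi\!\left(\frac{\pi|a\tau+b|^2}{Ny}\right).
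\end{equation}

In the inner sum, $b$ runs over a progression of difference $d_a$, where $d_a=1$ for odd $a$ and $d_a=2$ for even $a$. Apply Poisson summation in $b$. The term of frequency $m \neq 0$ has absolute value at most
\[
\frac2{d_a}\int_0^\infty\sqrt{\frac{Ny}{x}}\,\exp\left(-\frac{\pi a^2yx}{N}-\frac{\pi m^2Ny}{d_a^2x}\right)dx=\frac{2N}{ad_a}\,e^{-2\pi|m|ay/d_a}.
\]
These terms total at most $5N\sum_{k,m \geq 1}e^{-2\pi kmy}<0.01N$. With $\sigma:=y/N$, the terms of frequency zero total
\[
N\int_\sigma^\infty\vartheta(s)\left(1+\frac\sigma s\right)\frac{ds}{\sqrt s}, \qquad \text{where} \quad \vartheta(s):=\sum_{a \geq 1}\frac{e^{-\pi a^2s}}{d_a}.
\]
The range $s \geq 1$ contributes at most $2\int_1^\infty\vartheta(s)\,ds<0.03$ to the integral. So \eqref{mainineq} forces $\sigma<1$. For $s \leq 1$, put $r=e^{-\pi/(4s)}<1/2$. Poisson summation in $a$ gives
\[
\vartheta(s)=-\frac14+\frac1{8\sqrt s}\Bigl(3+4\sum_{m \geq 1}r^{4m^2}+2\sum_{m \geq 1}(-1)^mr^{m^2}\Bigr) \leq \frac3{8\sqrt s}-\frac14 .
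\]
So the range $\sigma \leq s \leq 1$ contributes at most $\frac38\log\frac1\sigma-\frac18(1-\sigma)$. As $N \geq 10$, the inequality \eqref{mainineq} now yields
\[
0.62\,y<\frac38\log\frac{2n}{y}-0.08 .
\]
For $n=5$, by \eqref{ylower}, the left side exceeds $0.79$ and the right side is less than $0.70$. For $n \geq 11$, \eqref{ylower} gives $0.394\log n<0.375\log n+0.03$, which is also false. \hfill $\Box$

\medskip

It remains to treat $n=7$. The quotient $X_{HC}$ is then an elliptic curve of rank one \cite{DM}, so we use the Prym variety of the triple cover $\pi \colon X_H \to X_{HC}$.

\medskip

\noindent \emph{Proof of Proposition \ref{keyprop} for $n=7$.}
The fiber of $\pi$ through $P$ consists of three distinct points $P,P',P''$. We will show that the rational divisor class
\[
Z:=[2P-P'-P'']
\]
is zero. Then $X_H$ is hyperelliptic. But by the Castelnuovo--Severi inequality, a hyperelliptic triple cover of a curve of genus one has genus at most $5$, whereas $X_H$ has genus $6$.

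First, $Z$ is torsion. The differentials of the Prym variety of $\pi$ are the elements of $\Omega^H$ killed by $\sum_{c \in C_2}c$. They lie in the sum of the constituents $V_2 \otimes V_7$ of $\Omega$ with $\dim V_2=2$. Here $\dim V_7>1$, because $X(2)$ has genus zero. Each such constituent has a non-zero vector fixed by the Borel subgroup at $2$ and the diagonal subgroup at $7$, and this vector is a form on $X_0(98)$. So the Prym variety is $\Q$-isogenous to a subvariety of a power of $J_0(98)$, and it has rank zero. Since $\pi_*Z=0$, the class $Z$ is torsion.

It now suffices to show, for both $r=2$ and $r=7$, that the order of $Z$ is a power of $r$. We claim that for both primes
\begin{equation} \label{hclaim}
j=\frac{h(h-24)^3}{h-27} \quad \text{for some } h \in \Q_r^{\nr} \text{ with } v_r(h) \geq 4 \text{ and } 3 \nmid v_r(h).
\end{equation}
For $r=7$ this follows from Lemma \ref{locallemma} and Hensel's lemma.

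Let $r=2$. As $2$ is a square modulo $7$, the group $\brho_7(G_{\Q_2})$ lies in $\PSL_2(\F_7)$. By the description of $H$ preceding the table, $\brho_2$ and $\brho_7$ then have the same kernel on $G_{\Q_2}$. If $E$ were potentially multiplicative, a Frobenius would have order $3$ under $\brho_7$ and order at most $2$ under $\brho_2$. So $E$ has potentially good reduction.

By \cite{ST}, each Frobenius lift acts on $E[7]$ as an endomorphism of degree $2$ of the reduced curve. The discriminant of such an endomorphism is $-4$, $-7$ or $-8$, so it is not a scalar modulo $7$. In the ordinary case the discriminant is $-7$, which would give an element of $H$ of order divisible by $7$. So $E$ is potentially supersingular, and $\brho_7(I_2)$ embeds in both $A_4$ and $S_3$. If its order were $2$, it would equal $\brho_7(G_{\Q_2})$, and some Frobenius lift would be a scalar. If it were trivial, a quadratic twist of $E$ would have good supersingular reduction over $\Q_2^{\nr}$, and $\brho_2$ would be ramified. So its order is $3$.

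Thus $\brho_3(I_2)$ also has order $3$, and it fixes a line in $E[3]$. The function in \eqref{hclaim} is the $j$-map of $X_0(3)$, so we obtain a solution $h \in \Q_2^{\nr}$. Since $v_2(j)>0$, we have $v_2(h)>0$. If $3 \mid v_2(h)$, then $E_a$ with $a^3=h$ is a quadratic twist of $E$ with good reduction over $\Q_2^{\nr}$, which we have excluded. If $v_2(h) \in \{1,2\}$, then $v_2(j) \in \{4,8\}$. The equation $(x+16)^3=jx$ of $X_0(2)$ then has a root in $\Q_2^{\nr}$: use the Newton polygon in the first case, and substitute $x=16x'$ in the second. This contradicts $|\brho_2(I_2)|=3$, and \eqref{hclaim} is proved.

Fix $r \in \{2,7\}$ and $a_0$ with $a_0^3=h$. Then $a_0$ lies in the disc $\mathbb{D}=\{a \in \C_r: v_r(a) \geq 4/3\}$. Over $\mathbb{D}$ the group $E_a[14]$ is constant:
\begin{itemize}
\item The part prime to $r$ is constant by good reduction.
\item For $r=2$, substituting $x=2^{-2/3}z$ in the $2$-division polynomial $4x^3+(ax+1)^2$ gives a polynomial with separable reduction $z^3+1$.
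\item For $r=7$, we have $v_7(q(a)-1) \geq 4/3>7/6$, so the Serre--Tate parameter $q(a)$ has an analytic seventh root.
\end{itemize}
Hence $a \mapsto j(E_a)$ lifts to an analytic map $\xi \colon \mathbb{D} \to X$ with $\xi(a_0)=Q$.

Let $\sigma \in I_r$ generate tame inertia. Then $\sigma a_0=\zeta a_0$ with $\zeta$ of order $3$. Since $E_{\zeta a} \simeq E_a$, we have
\[
\xi(\zeta a)=g\,\xi(a) \qquad \text{and} \qquad \sigma(\xi(a))=\gamma\,\xi(\sigma a),
\]
where $g \in G$ comes from an automorphism of $E_0$ of order $3$, and $\gamma \in G$ from the action of $\sigma$ on $E_0[14]$. So $\sigma Q=\gamma gQ$. As $K$ is unramified at $r$, this gives $\gamma g \in \ker\chi$.

Let $D$ be the split Cartan subgroup containing $g_7$. If $r=2$, then $\gamma_7=1$ and $\gamma_2$ has order $3$. If $r=7$, then $\gamma_2=1$ and $\gamma_7$ generates $D$. In both cases $(\gamma g)_7$ is a non-trivial element of $D \cap C_7$, so $D=C_7$. Therefore $g,\gamma \in C$ and $\chi(g)=\chi(\gamma)^{-1} \neq 1$. It follows that $P,P',P''$ are the images in $X_H$ of
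\[
\xi(a_0), \qquad \xi(\zeta a_0), \qquad \xi(\zeta^2a_0).
\]

An analytic map from a disc to an abelian variety over $\C_r$ takes values in one coset of the formal group. This follows from uniformization \cite{BL}, because an abelian variety in characteristic $r$ contains no rational curve, and an invertible function on a disc is a constant times a function with reduction $1$. So $Z$ lies in the formal group of the Jacobian of $X_H$ at $r$, and its order is a power of $r$. Hence $Z=0$, and we have reached the desired contradiction. \hfill $\Box$

\medskip

This proves Proposition \ref{keyprop}, and with it Theorem \ref{maintheorem}.

\end{document}
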